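\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SV}{\mathcal{S}_0}
\newcommand{\F}{\dot{\mathbf{F}}}
\newcommand{\B}{\dot{\mathbf{B}}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\nuc}{\nu_{\mathrm{c}}}
\newcommand{\nud}{\nu_{\mathrm{d}}}

\title[Continuous characterizations on homogeneous groups]{A short proof of the continuous characterizations\\ of Besov and Triebel-Lizorkin spaces\\ on homogeneous groups}
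\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Hu, Rottensteiner, Ruzhansky and van Velthoven that characterizes the spaces $\B^{\sigma}_{p,q}(N)$ and $\F^{\sigma}_{p,q}(N)$ on a homogeneous group $N$ by continuous Littlewood-Paley functions and Peetre-type maximal functions. All $p,q\in(0,\infty]$ and $\sigma\in\R$ are covered. The proof consists of one pointwise inequality and Schur-type estimates for one positive integral operator, and its deepest ingredient is the scalar Hardy-Littlewood maximal theorem. The same argument shows that the spaces do not depend on the defining kernel, and it removes the restriction $a>|\sigma|$ on the exponent of the maximal functions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Besov and Triebel-Lizorkin quasi-norms are defined through the dyadic dilates of a fixed kernel. In applications one needs to change the kernel, to let the scale vary continuously, and to replace convolutions by the maximal functions of Peetre \cite{Peetre}. On Euclidean spaces, results of this kind are proved in \cite{BPT,BT,Rychkov,Ullrich,BC}; see \cite{KVV} for anisotropic dilations and \cite{Calzi} for spaces associated to operators on Lie groups of polynomial growth. For arbitrary homogeneous groups they are due to Hu, Rottensteiner, Ruzhansky and van Velthoven, whose central result \cite[Theorem 5.1]{HRRV} is a continuous maximal characterization for all parameters.

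The purpose of this paper is to give a simpler proof of that theorem. The original proof adapts the Euclidean method, of which a detailed account is \cite{Ullrich}. It first establishes a discrete maximal characterization. It then moves between discrete and continuous quasi-norms in four steps, cutting the scales into dyadic intervals. Besides a sub-mean-value inequality, this requires the Fefferman-Stein vector-valued maximal inequality \cite{FeSt}, convolution inequalities for sequences of functions, and substitutes for both when $p=\infty$. The proof below keeps a sub-mean-value inequality, for which we give a short argument, and needs none of the other tools just listed. No result of \cite{HRRV} is used.

\subsection{Setup and content}
Let $N$ be a homogeneous group of homogeneous dimension $Q$. Let $\nu$ be either $dt/t$ or the counting measure on $\{2^{-j}:j\in\Z\}$, and let $\phi$ satisfy a Calder\'on reproducing formula with respect to $\nu$. We work with the positive operator
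\[
T_bH(x,t)=\int_0^\infty\!\!\int_N H(y,s)\bigg(\frac{\min\{s,t\}}{\max\{s,t,|y^{-1}x|\}}\bigg)^{b}\,\frac{dy\,d\nu(s)}{s^Q}.
\]
Put $F(y,s)=s^{-\sigma}|f\ast\phi_s(y)|$. For \emph{every} Schwartz function $\theta$ with vanishing moments and all $a,r>0$, the largest of the maximal functions in question satisfies
\begin{equation}\label{eq:intro}
\big[t^{-\sigma}(\theta_t^{**}f)_a(x)\big]^r\lesssim T_{ar}(F^r)(x,t),\qquad x\in N,\ t>0.
\end{equation}
The kernel $\theta$ and the scale $t$ on the left are unrelated to $\phi$ and $\nu$. Thus \eqref{eq:intro} changes the kernel, passes between discrete and continuous scales, and introduces the maximal function, all at once. What remains is to bound the linear operator $T_b$, $b>Q$, in mixed norms with exponents at least $1$, a problem in which $f$ and $\sigma$ no longer appear.

Section \ref{sec:prelim} lists the background that is used. The pointwise inequality and the bounds for $T_b$ are proved in Section \ref{sec:aux}. They are combined into one comparison theorem in Section \ref{sec:spaces}, and two applications of it give the characterizations in Section \ref{sec:cont}. The hypothesis $a>|\sigma|$ of \cite{HRRV} turns out to be unnecessary, as was known on $\R^d$ \cite{Ullrich}. As in \cite{HRRV}, all kernels are Schwartz functions with all moments vanishing; we do not consider the weaker hypotheses allowed in the Euclidean papers.

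Several ideas come from earlier work. Writing $F=F^{1-r}F^r$ and absorbing the first factor is the method of Str\"omberg and Torchinsky \cite[Chapter V]{ST}. Its delicate point is the finiteness of the absorbed term; see the discussion of \cite{Rychkov} in \cite{Ullrich}. In \cite{Ullrich,HRRV} this is settled by first proving the inequality with a constant depending on $f$. Here it follows by iterating a contraction on the exponent $b$ at a single point. The kernel of $T_b$ is a continuous relative of the almost diagonal matrices of Frazier and Jawerth \cite{FJ}, and working on $N\times(0,\infty)$ is customary in coorbit theory \cite{FG,Ullrich}. Measures on the set of scales are also used in \cite{Calzi} to treat sums and integrals together. Finally, Lemma \ref{lem:schur}(i) is an analogue of Stein's inequality for conditional expectations \cite{Stein}, which likewise requires only a scalar maximal theorem. Our proof of it imitates a standard proof of Schur's test.

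\subsection{General notation}
Minimum and maximum are denoted by $\wedge$ and $\vee$, the exponent conjugate to $p$ by $p'$, and the mean over a ball $B$ by $\fint_B$. We put $Q/\infty=0$. The constants implied by $\lesssim$ and $\asymp$ may depend on the group, its quasi-norm, the kernels and the exponents. They never depend on the distribution or function being estimated, nor on points, scales or balls. Nonnegative quantities are allowed to be infinite.

\section{Analysis on homogeneous groups}\label{sec:prelim}
The setting is that of \cite{HRRV}. The basic facts recalled here can be found in \cite[Chapters 1 and 2]{FS}.

\subsection{Dilations and quasi-norms}
We identify $N$ with $\R^d$ through $x=\exp(x_1X_1+\dots+x_dX_d)$, where the left-invariant vector fields $X_i$ are chosen so that the dilations are $\delta_tx=(t^{v_1}x_1,\dots,t^{v_d}x_d)$ with $1\le v_1\le\dots\le v_d$. Then $Q=v_1+\dots+v_d$. The product is polynomial, $x^{-1}=-x$, and Lebesgue measure is a bi-invariant Haar measure.

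We fix a homogeneous quasi-norm $|\cdot|$. It satisfies $|x^{-1}|=|x|$, $|\delta_tx|=t|x|$ and, for some $\gamma\ge1$,
\begin{equation}\label{eq:norm}
|xy|\le\gamma(|x|+|y|),\qquad |x|\asymp\max_i|x_i|^{1/v_i}.
\end{equation}
The measure of $B_R(x)=\{y:|y^{-1}x|<R\}$ is a constant multiple of $R^Q$. In particular, $(1\vee|\cdot|)^{-b}$ is integrable for $b>Q$.

\subsection{Schwartz functions and distributions}
Let $\SV(N)$ be the space of Schwartz functions orthogonal to all polynomials, and let $\SV'(N)$ be its dual. The space $\SV(N)$ is invariant under translations, under $\theta\mapsto\theta_t=t^{-Q}\theta\circ\delta_{1/t}$, and under $\theta\mapsto\theta^\vee$, where $\theta^\vee(x)=\theta(x^{-1})$. Convolution is given by $f\ast\theta(x)=\int_Nf(y)\theta(y^{-1}x)\,dy$, which is read as a pairing if $f\in\SV'(N)$ and $\theta\in\SV(N)$. In that case $(x,t)\mapsto f\ast\theta_t(x)$ is continuous, and there are $C,n$ depending on $f$ and $\theta$ such that
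\begin{equation}\label{eq:growth}
|f\ast\theta_t(x)|\le C(t+t^{-1}+|x|)^n.
\end{equation}
Indeed, $f$ is bounded by a Schwartz seminorm. Since the product is polynomial, every such seminorm of $y\mapsto\theta_t(y^{-1}x)$ grows at most polynomially in $t$, $t^{-1}$ and $|x|$.

\subsection{Classical inequalities}
Apart from the inequalities of H\"older, Minkowski and Young, we use three results. All measures are $\sigma$-finite.
\begin{enumerate}[(1)]
\item \emph{The maximal theorem.} The operator $\M u(x)=\sup_{R>0}\fint_{B_R(x)}|u|$ is bounded on $L^p(N)$ for $1<p\le\infty$.
\item \emph{Schur's test.} If a nonnegative kernel has uniformly bounded integrals in each of its two variables, then it defines a bounded operator between the corresponding $L^q$-spaces for $1\le q\le\infty$.
\item \emph{Duality} \cite{BP}. For $1<p,q<\infty$, the $L^p(L^q)$-norm of a measurable function $H\ge0$ is the supremum of $\iint HE$ over all $E\ge0$ in the unit ball of $L^{p'}(L^{q'})$.
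\end{enumerate}

\section{Auxiliary results and estimates}\label{sec:aux}
Let $d\nuc(t)=dt/t$ and let $\nud$ be the counting measure on $\{2^{-j}:j\in\Z\}$. From now on, each of $\nu$ and $\lambda$ denotes one of these two measures.

\subsection{A weight and its integral operators}
For $g=(x,t)$ and $h=(y,s)$ in $G=N\times(0,\infty)$, put
\[
W(g,h)=\frac{\max\{s,t,|y^{-1}x|\}}{\min\{s,t\}}
=\max\Big\{\frac st,\ \frac ts,\ \frac{|y^{-1}x|}{s},\ \frac{|y^{-1}x|}{t}\Big\}.
\]
This weight is symmetric, is at least $1$, and satisfies
\begin{equation}\label{eq:submult}
W(g,k)\le2\gamma\,W(g,h)\,W(h,k),\qquad g,h,k\in G.
\end{equation}
To see this for $k=(z,\tau)$, use
\[
\frac t\tau=\frac ts\cdot\frac s\tau,\qquad
\frac{|z^{-1}x|}{\tau}\le\gamma\Big(\frac{|z^{-1}y|}{\tau}+\frac{|y^{-1}x|}{s}\cdot\frac s\tau\Big),
\]
and the same relations with $g$ and $k$ interchanged.

For $b>0$ and Borel measurable $H:G\to[0,\infty]$, define
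\[
T_bH(g)=\int_0^\infty\!\!\int_NH(y,s)\,W\big(g,(y,s)\big)^{-b}\,\frac{dy\,d\nu(s)}{s^Q}.
\]
Then $T_bH$ is nonincreasing in $b$, and \eqref{eq:submult} gives
\begin{equation}\label{eq:moderate}
T_bH(h)\le(2\gamma)^b\,W(g,h)^b\,T_bH(g),\qquad g,h\in G.
\end{equation}

If $b=Q+2\varepsilon$ with $\varepsilon>0$, then splitting $W^{-b}=W^{-\varepsilon}W^{-Q-\varepsilon}$ yields
\begin{equation}\label{eq:factor}
s^{-Q}W(g,h)^{-b}\le\omega(s/t)\,\kappa_s(y^{-1}x),
\end{equation}
where $\omega(\tau)=(\tau\wedge\tau^{-1})^\varepsilon$ and $\kappa=(1\vee|\cdot|)^{-Q-\varepsilon}$. For both choices of $\nu$ and $\lambda$,
\begin{equation}\label{eq:omega}
\int_0^\infty\omega(s/t)\,d\nu(s)\lesssim1,\qquad\int_0^\infty\omega(s/t)\,d\lambda(t)\lesssim1.
\end{equation}
Since $\kappa\lesssim\sum_{j\ge0}2^{-j(Q+\varepsilon)}\chi_{B_{2^j}(0)}$, every measurable $u\ge0$ on $N$ satisfies
\begin{equation}\label{eq:kappa}
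u\ast\kappa_s(x)\lesssim\sup_{R\ge s}\fint_{B_R(x)}u\le\M u(x).
\end{equation}
In particular, $T_b1\lesssim1$ for $b>Q$.

\subsection{Almost orthogonality}
The following estimate is standard; compare \cite[Lemma 3.1]{HRRV}. Since all moments vanish, Taylor's formula in one real variable is enough to prove it.

\begin{lemma}\label{lem:ao}
Let $\psi,\theta\in\SV(N)$ and $m>0$. Then, for all $g=(x,t)$ and $h=(y,s)$ in $G$,
\[
|\psi_s\ast\theta_t(y^{-1}x)|\lesssim s^{-Q}\,W(g,h)^{-m}.
\]
\end{lemma}

\begin{proof}
We may assume that $m$ is an integer. For $0<\tau\le1$, write
\[
\psi\ast\theta_\tau(z)=\int_N\psi(z\exp Y_w)\,\theta(w)\,dw,\qquad Y_w=-\sum_{i=1}^d\tau^{v_i}w_iX_i.
\]
The $j$-th derivative of $\rho\mapsto\psi(z\exp\rho Y_w)$ is $(Y_w^j\psi)(z\exp\rho Y_w)$. Hence
\[
\Big|\psi(z\exp Y_w)-\sum_{j<m}\frac{(Y_w^j\psi)(z)}{j!}\Big|
\le\sup_{0\le\rho\le1}\big|(Y_w^m\psi)(z\exp\rho Y_w)\big|
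\lesssim\tau^m\,\frac{(1+|w|)^{mv_d+m}}{(1+|z|)^m}.
\]
In the last step we used that the coefficients of $Y_w$ are $O(\tau(1+|w|)^{v_d})$, that each $X_{i_1}\cdots X_{i_m}\psi$ is a Schwartz function, and that $1+|z|\lesssim(1+|z\exp\rho Y_w|)(1+|w|)$ by \eqref{eq:norm}. The sum over $j<m$ is a polynomial in $w$, so its integral against $\theta$ vanishes. Thus $|\psi\ast\theta_\tau(z)|\lesssim\tau^m(1+|z|)^{-m}$.

If $t\le s$, then $\psi_s\ast\theta_t=(\psi\ast\theta_{t/s})_s$ gives
\[
|\psi_s\ast\theta_t(y^{-1}x)|\lesssim s^{-Q}\Big(\frac{t}{s+|y^{-1}x|}\Big)^m\le s^{-Q}W(g,h)^{-m}.
\]
If $s<t$, apply this to $(\psi_s\ast\theta_t)^\vee=(\theta^\vee)_t\ast(\psi^\vee)_s$ and use $t^{-Q}\le s^{-Q}$.
\end{proof}

\subsection{The pointwise inequality}

\begin{definition}
A function $\phi\in\SV(N)$ satisfies the \emph{Calder\'on condition for $\nu$} if there is $\psi\in\SV(N)$ such that
\begin{equation}\label{eq:calderon}
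(f,\varphi)=\int_0^\infty(f\ast\phi_s\ast\psi_s,\varphi)\,d\nu(s),\qquad f\in\SV'(N),\ \varphi\in\SV(N),
\end{equation}
where the integral may be improper. For $\nu=\nud$ and $\nu=\nuc$ these are, respectively, the \emph{discrete} and the \emph{continuous} Calder\'on condition of \cite{HRRV}.
\end{definition}

Given $f\in\SV'(N)$, $\sigma\in\R$ and $\theta\in\SV(N)$, we write
\[
F_\theta(x,t)=t^{-\sigma}|f\ast\theta_t(x)|,\qquad(x,t)\in G.
\]

\begin{lemma}\label{lem:point}
Let $\phi$ satisfy the Calder\'on condition for $\nu$, and let $\theta\in\SV(N)$, $\sigma\in\R$ and $r,b\in(0,\infty)$. Then
\[
F_\theta(h)^r\lesssim W(g,h)^b\;T_b(F_\phi^r)(g)
\]
for all $f\in\SV'(N)$ and $g,h\in G$.
\end{lemma}

\begin{proof}
Put $F=F_\phi$. Taking $\varphi(z)=\theta_t(z^{-1}x)$ in \eqref{eq:calderon} and using Fubini's theorem for each fixed $s$, as \eqref{eq:growth} permits, we get
\[
|f\ast\theta_t(x)|\le\int_0^\infty\!\!\int_N|f\ast\phi_s(y)|\,|\psi_s\ast\theta_t(y^{-1}x)|\,dy\,d\nu(s).
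\]
Since $(s/t)^\sigma\le W((x,t),(y,s))^{|\sigma|}$, Lemma \ref{lem:ao} with exponent $m+|\sigma|$ gives
\begin{equation}\label{eq:linear}
F_\theta\lesssim_m T_mF\quad\text{on }G,\qquad\text{for every }m>0.
\end{equation}
Fix $g\in G$ and put
\[
J(m)=T_mF(g),\qquad I=T_b(F^r)(g).
\]
We claim that $J(m)^r\lesssim I$ for some $m$ depending only on $r$, $b$ and $Q$. As $g$ is arbitrary, the claim and \eqref{eq:linear} give $F_\theta^r\lesssim T_b(F^r)$ on $G$, and the lemma then follows from \eqref{eq:moderate}. To prove the claim, we may assume that $I<\infty$.

\medskip\noindent
\textbf{Case 1.} Let $r\ge1$ and take $m=b+Q$. By H\"older's inequality,
\[
J(m)^r\le\big(T_m1(g)\big)^{r-1}\,T_m(F^r)(g)\lesssim I.
\]

\noindent
\textbf{Case 2.} Let $r<1$. By \eqref{eq:linear} for $\theta=\phi$ and by \eqref{eq:moderate}, we have $F(h)W(g,h)^{-m}\le C_mJ(m)$ for all $h\in G$, with $C_m$ independent of $f$ and $g$. Integrating the identity
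\[
F\,W(g,\cdot)^{-(1-r)m-b}=\big(F\,W(g,\cdot)^{-m}\big)^{1-r}\,F^r\,W(g,\cdot)^{-b}
\]
therefore shows that, whenever $J(m)<\infty$,
\begin{equation}\label{eq:contract}
J\big((1-r)m+b\big)\le\big(C_mJ(m)\big)^{1-r}\,I<\infty.
\end{equation}
By \eqref{eq:growth} and \eqref{eq:submult}, $F$ is bounded by a multiple of a power of $W(g,\cdot)$, so $J(m)$ is finite for some $m$. The iterates of the map $m\mapsto(1-r)m+b$ converge to $b/r$, and $J$ is nonincreasing. Hence \eqref{eq:contract} shows that $J(m)$ is finite for every $m>b/r$.

Now take $m=b/r+1$. Then $(1-r)m+b<m$, so \eqref{eq:contract} gives $J(m)\le(C_mJ(m))^{1-r}I$. Since $J(m)$ is finite, we conclude that $J(m)^r\le C_m^{1-r}I$.
\end{proof}

\subsection{Mixed-norm inequalities}
For $p,q\in(0,\infty]$ and Borel measurable $H:G\to[0,\infty]$, define
\begin{align*}
\|H\|_{\bb_{p,q}(\nu)}&=\big\|t\mapsto\|H(\cdot,t)\|_{L^p}\big\|_{L^q(\nu)},\\
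\|H\|_{\ff_{p,q}(\nu)}&=\big\|x\mapsto\|H(x,\cdot)\|_{L^q(\nu)}\big\|_{L^p}&&(p<\infty),\\
\|H\|_{\ff_{\infty,q}(\nu)}&=\sup_{x\in N,\,R>0}\bigg(\fint_{B_R(x)}\int_{(0,R]}H(y,t)^q\,d\nu(t)\,dy\bigg)^{1/q}&&(q<\infty),\\
\|H\|_{\ff_{\infty,\infty}(\nu)}&=\sup_{x\in N,\,R>0}\ \sup_{t\in(0,R]\cap\operatorname{supp}\nu}\ \fint_{B_R(x)}H(y,t)\,dy.
\end{align*}
Recall that $T_b$ is defined by integration against $\nu$, while $\lambda$ may be either of the two measures.

\begin{lemma}\label{lem:schur}
Let $b>Q$. The following estimates hold for all Borel measurable $H\ge0$.
\begin{enumerate}[\rm (i)]
\item $\|T_bH\|_{\ff_{p,q}(\lambda)}\lesssim\|H\|_{\ff_{p,q}(\nu)}$ if $1<p<\infty$ and $1<q\le\infty$.
\item $\|T_bH\|_{\ff_{\infty,1}(\lambda)}\lesssim\|H\|_{\ff_{\infty,1}(\nu)}$ and $\sup_GT_bH\lesssim\|H\|_{\ff_{\infty,\infty}(\nu)}$.
\item $\|T_bH\|_{\bb_{p,q}(\lambda)}\lesssim\|H\|_{\bb_{p,q}(\nu)}$ if $1\le p,q\le\infty$.
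\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the right-hand sides are finite. By \eqref{eq:factor},
\begin{equation}\label{eq:dom}
T_bH(x,t)\le\int_0^\infty\omega(s/t)\,\big(H(\cdot,s)\ast\kappa_s\big)(x)\,d\nu(s).
\end{equation}

(i) Put $\bar H(y)=\|H(y,\cdot)\|_{L^q(\nu)}$. If $q=\infty$, then $T_bH(x,t)\lesssim\M\bar H(x)$ by \eqref{eq:dom}, \eqref{eq:omega} and \eqref{eq:kappa}, and the maximal theorem applies.

Let $q<\infty$, let $E\ge0$ satisfy $\|E\|_{\ff_{p',q'}(\lambda)}\le1$, and put $\bar E(x)=\|E(x,\cdot)\|_{L^{q'}(\lambda)}$. The inequality $\alpha\beta\le\alpha^q+\beta^{q'}$ gives, almost everywhere and with $0/0=0$,
\[
H(y,s)E(x,t)\le\bar H(y)\bar E(x)\bigg[\frac{H(y,s)^q}{\bar H(y)^q}+\frac{E(x,t)^{q'}}{\bar E(x)^{q'}}\bigg].
\]
Multiply by $\omega(s/t)\kappa_s(y^{-1}x)$ and integrate with respect to $dx\,d\lambda(t)\,dy\,d\nu(s)$. In the first term, the integral in $x$ is $\lesssim\M\bar E(y)$ by \eqref{eq:kappa} and the symmetry of $\kappa$. The integral in $t$ is then bounded by \eqref{eq:omega}, and the integral in $s$ is at most $1$. In the second term, integrate in the same way in $y$, then $s$, then $t$. The result is
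\[
\int_0^\infty\!\!\int_N(T_bH)\,E\,dx\,d\lambda
\lesssim\int_N\big(\bar H\,\M\bar E+\bar E\,\M\bar H\big)\,dx
\lesssim\|\bar H\|_{L^p},
\]
by H\"older's inequality and the maximal theorem. Duality gives (i).

\medskip
(ii) The second estimate is immediate from \eqref{eq:dom}, \eqref{eq:omega} and the first inequality in \eqref{eq:kappa}. For the first estimate, fix a box $D=B_R(x_0)\times(0,R]$ and put $D_j=B_{2^j\gamma R}(x_0)\times(0,2^j\gamma R]$ for $j\ge1$. The function
\[
\Gamma(y,s)=\iint_Ds^{-Q}\,W\big((x,t),(y,s)\big)^{-b}\,dx\,d\lambda(t)
\]
is $\lesssim1$ by \eqref{eq:factor} and \eqref{eq:omega}. If $(y,s)\notin D_j$ and $(x,t)\in D$, then $s\vee|y^{-1}x|\ge2^{j-1}R$. Since $s^{-Q}(s\wedge t)^b\le t^{b-Q}$, it follows that
\[
\Gamma(y,s)\lesssim(2^jR)^{-b}\iint_Dt^{b-Q}\,dx\,d\lambda(t)\lesssim2^{-jb},\qquad(y,s)\notin D_j.
\]
Thus $\Gamma\lesssim\sum_{j\ge1}2^{-jb}\chi_{D_j}$, and Tonelli's theorem yields
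\[
\iint_DT_bH\,dx\,d\lambda=\iint_GH\,\Gamma\,dy\,d\nu
\lesssim\sum_{j\ge1}2^{-jb}(2^jR)^Q\|H\|_{\ff_{\infty,1}(\nu)}
\lesssim R^Q\|H\|_{\ff_{\infty,1}(\nu)}.
\]

(iii) By \eqref{eq:dom} and the inequalities of Minkowski and Young,
\[
\|T_bH(\cdot,t)\|_{L^p}\le\|\kappa\|_{L^1}\int_0^\infty\omega(s/t)\,\|H(\cdot,s)\|_{L^p}\,d\nu(s).
\]
Now apply Schur's test, whose hypothesis is \eqref{eq:omega}.
\end{proof}

\section{Besov and Triebel-Lizorkin spaces}\label{sec:spaces}
Since $F_\eta(x,2^{-j})=2^{j\sigma}|f\ast\eta_{2^{-j}}(x)|$, the definition of the spaces takes the following form.

\begin{definition}\label{def:spaces}
Let $\eta\in\SV(N)$ satisfy the discrete Calder\'on condition, and let $p,q\in(0,\infty]$ and $\sigma\in\R$. The spaces $\F^\sigma_{p,q}(N)$ and $\B^\sigma_{p,q}(N)$ consist of those $f\in\SV'(N)$ for which, respectively,
\[
\|f\|_{\F^\sigma_{p,q}}=\|F_\eta\|_{\ff_{p,q}(\nud)}\qquad\text{and}\qquad\|f\|_{\B^\sigma_{p,q}}=\|F_\eta\|_{\bb_{p,q}(\nud)}
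\]
are finite.
\end{definition}

\begin{remark}
In \cite{HRRV}, the supremum defining $\|f\|_{\F^\sigma_{\infty,q}}$ runs only over the balls $B^k_l=B_{2^k}(\delta_{2^k}x_l)$, $k\in\Z$, where $\{B_{1/(2\gamma)}(x_l)\}_l$ is a maximal disjoint family. This gives an equivalent quasi-norm for every $q\in(0,\infty]$. Indeed, the balls $B^0_l$ cover $N$ by maximality, and a comparison of volumes shows that boundedly many of them meet any ball of radius $1$. By dilation, any ball of radius $R\in(2^{k-1},2^k]$ is covered by boundedly many $B^k_l$. These have measure $\asymp R^Q$, and $(0,R]\subseteq(0,2^k]$.
\end{remark}

For $\theta\in\SV(N)$, $f\in\SV'(N)$ and $a,t>0$, the Peetre-type maximal functions are
\[
(\theta_t^*f)_a(x)=\sup_{y\in N}\frac{|f\ast\theta_t(y)|}{(1+t^{-1}|y^{-1}x|)^a},\qquad
(\theta_t^{**}f)_a(x)=\sup_{t/2\le s\le2t}(\theta_s^*f)_a(x).
\]
Both are lower semicontinuous in $(x,t)$, and
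\begin{equation}\label{eq:order}
|f\ast\theta_t|\le(\theta_t^*f)_a\le(\theta_t^{**}f)_a.
\end{equation}
The next theorem bounds the largest of these three functions by the smallest, with independent choices of kernel and of scale measure on the two sides.

\begin{theorem}\label{thm:compare}
Let $\nu,\lambda\in\{\nuc,\nud\}$, let $\phi$ satisfy the Calder\'on condition for $\nu$, and let $\theta\in\SV(N)$. Let $p,q\in(0,\infty]$ and $\sigma\in\R$. For $f\in\SV'(N)$, put $P_\theta(x,t)=t^{-\sigma}(\theta_t^{**}f)_a(x)$. Then
\begin{align}
\|P_\theta\|_{\ff_{p,q}(\lambda)}&\lesssim\|F_\phi\|_{\ff_{p,q}(\nu)}&&\text{if }a>Q/(p\wedge q),\label{eq:compF}\\
\|P_\theta\|_{\bb_{p,q}(\lambda)}&\lesssim\|F_\phi\|_{\bb_{p,q}(\nu)}&&\text{if }a>Q/p.\label{eq:compB}
\end{align}
\end{theorem}

\begin{proof}
Put $F=F_\phi$ and $P=P_\theta$. If $g=(x,t)$ and $h=(y,s)$ with $t/2\le s\le2t$, then $W(g,h)\le2(1+s^{-1}|y^{-1}x|)$. Hence
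\begin{equation}\label{eq:P}
P(g)\lesssim\sup_{h\in N\times[t/2,2t]}F_\theta(h)\,W(g,h)^{-a}.
\end{equation}
Lemma \ref{lem:point} with $b=ar$ now gives the inequality announced in \eqref{eq:intro}:
\begin{equation}\label{eq:key}
P^r\lesssim T_{ar}(F^r)\quad\text{on }G,\qquad0<r<\infty.
\end{equation}

\medskip\noindent
\textit{Case (i): \eqref{eq:compF} for $p<\infty$.} Choose $r$ with $Q/a<r<p\wedge q$. By \eqref{eq:key} and Lemma \ref{lem:schur}(i),
\[
\|P\|_{\ff_{p,q}(\lambda)}^r\lesssim\|T_{ar}(F^r)\|_{\ff_{p/r,q/r}(\lambda)}\lesssim\|F^r\|_{\ff_{p/r,q/r}(\nu)}=\|F\|_{\ff_{p,q}(\nu)}^r.
\]

\noindent
\textit{Case (ii): \eqref{eq:compF} for $p=\infty$.} If $q<\infty$, then $aq>Q$. By \eqref{eq:key} with $r=q$ and Lemma \ref{lem:schur}(ii),
\[
\|P\|_{\ff_{\infty,q}(\lambda)}^q\lesssim\|T_{aq}(F^q)\|_{\ff_{\infty,1}(\lambda)}\lesssim\|F^q\|_{\ff_{\infty,1}(\nu)}=\|F\|_{\ff_{\infty,q}(\nu)}^q.
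\]
If $q=\infty$, then \eqref{eq:P}, \eqref{eq:linear} and Lemma \ref{lem:schur}(ii) give
\[
\|P\|_{\ff_{\infty,\infty}(\lambda)}\lesssim\sup_GF_\theta\lesssim\sup_GT_{Q+1}F\lesssim\|F\|_{\ff_{\infty,\infty}(\nu)}.
\]

\noindent
\textit{Case (iii): \eqref{eq:compB}.} Put $r=\min\{1,p,q\}$ and $U=(T_{Q+1}(F^r))^{1/r}$. Lemma \ref{lem:schur}(iii) with exponents $p/r$ and $q/r$ gives $\|U\|_{\bb_{p,q}(\lambda)}\lesssim\|F\|_{\bb_{p,q}(\nu)}$. So it suffices to show that
\begin{equation}\label{eq:slice}
\|P(\cdot,t)\|_{L^p}\lesssim\|U(\cdot,t)\|_{L^p},\qquad t>0.
\end{equation}
Let $g=(x,t)$ and $h=(y,s)$ be as in \eqref{eq:P}. For every $z\in B_t(y)$ we have $W(h,(z,t))\le2$. Lemma \ref{lem:point} and \eqref{eq:submult} therefore give
\[
F_\theta(h)\,W(g,h)^{-a}\lesssim U(z,t)\,W\big(g,(z,t)\big)^{-a}=\frac{U(z,t)}{(1\vee t^{-1}|z^{-1}x|)^{a}}.
\]
For $p=\infty$ this proves \eqref{eq:slice}. For $p<\infty$, average the $p$-th powers over $z\in B_t(y)$ and take the supremum over $h$ to obtain
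\[
P(x,t)^p\lesssim t^{-Q}\int_N\frac{U(z,t)^p}{(1\vee t^{-1}|z^{-1}x|)^{ap}}\,dz.
\]
Since $ap>Q$, integration in $x$ gives \eqref{eq:slice}.
\end{proof}

Taking $\nu=\lambda=\nud$ and using \eqref{eq:order}, we recover \cite[Theorem 4.2 and Corollary 4.3]{HRRV}. These statements are not needed in the next section.

\begin{corollary}
Up to equivalence, the quasi-norms in Definition \ref{def:spaces} do not depend on $\eta$. They are also equivalent to those obtained by replacing $F_\eta$ with $P_\eta$, for $a$ as in Theorem \ref{thm:compare}.
\end{corollary}

\section{Continuous maximal characterizations}\label{sec:cont}
The following theorem contains \cite[Theorem 5.1]{HRRV}. There it is assumed in addition that $a>|\sigma|$, and that $a>Q$ in the case of $\F^\sigma_{\infty,\infty}(N)$.

\begin{theorem}\label{thm:main}
Let $\phi\in\SV(N)$ satisfy the continuous Calder\'on condition, and let $q\in(0,\infty]$ and $\sigma\in\R$. For $f\in\SV'(N)$, let $(u_t)_{t>0}$ be any one of the three families
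\[
u_t=|f\ast\phi_t|,\qquad u_t=(\phi_t^*f)_a,\qquad u_t=(\phi_t^{**}f)_a.
\]
Then the following equivalences hold for all $f\in\SV'(N)$, with the usual modification in {\rm (i)} and {\rm (iii)} if $q=\infty$.
\begin{enumerate}[\rm (i)]
\item If $p\in(0,\infty)$ and $a>Q/(p\wedge q)$, then
\[
\|f\|_{\F^\sigma_{p,q}}\asymp\bigg\|\bigg(\int_0^\infty t^{-\sigma q}\,u_t^q\,\frac{dt}{t}\bigg)^{1/q}\bigg\|_{L^p}.
\]
\item If $q<\infty$ and $a>Q/q$, then
\[
\|f\|_{\F^\sigma_{\infty,q}}\asymp\sup_{x\in N,\,R>0}\bigg(\fint_{B_R(x)}\int_0^Rt^{-\sigma q}\,u_t(y)^q\,\frac{dt}{t}\,dy\bigg)^{1/q}.
\]
Moreover, for every $a>0$,
\[
\|f\|_{\F^\sigma_{\infty,\infty}}\asymp\sup_{x\in N,\,R>0}\ \sup_{0<t\le R}\ t^{-\sigma}\fint_{B_R(x)}u_t(y)\,dy.
\]
\item If $p\in(0,\infty]$ and $a>Q/p$, then
\[
\|f\|_{\B^\sigma_{p,q}}\asymp\bigg(\int_0^\infty t^{-\sigma q}\,\|u_t\|_{L^p}^q\,\frac{dt}{t}\bigg)^{1/q}.
\]
\end{enumerate}
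\end{theorem}

\begin{proof}
Let $\mathbf{y}$ stand for $\ff_{p,q}$, $\ff_{\infty,q}$ or $\bb_{p,q}$ in (i), (ii) or (iii), respectively, and let $\eta$ be as in Definition \ref{def:spaces}. In each assertion the left-hand side is $\|F_\eta\|_{\mathbf{y}(\nud)}$. By \eqref{eq:order}, the right-hand side lies between $\|F_\phi\|_{\mathbf{y}(\nuc)}$ and $\|P_\phi\|_{\mathbf{y}(\nuc)}$. Applying Theorem \ref{thm:compare} first with the Calder\'on condition of $\phi$ and then with that of $\eta$, we obtain
\[
\|F_\eta\|_{\mathbf{y}(\nud)}\le\|P_\eta\|_{\mathbf{y}(\nud)}\lesssim\|F_\phi\|_{\mathbf{y}(\nuc)}\le\|P_\phi\|_{\mathbf{y}(\nuc)}\lesssim\|F_\eta\|_{\mathbf{y}(\nud)}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} A. Benedek and R. Panzone, \emph{The spaces $L^p$, with mixed norm}, Duke Math. J. \textbf{28} (1961), 301--324.

\bibitem{BC} H.-Q. Bui and T. Candy, \emph{A characterisation of the Besov-Lipschitz and Triebel-Lizorkin spaces using Poisson like kernels}, arXiv:1502.06836.

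\bibitem{BPT} H.-Q. Bui, M. Paluszy\'nski and M. H. Taibleson, \emph{A maximal function characterization of weighted Besov-Lipschitz and Triebel-Lizorkin spaces}, Studia Math. \textbf{119} (1996), 219--246.

\bibitem{BT} H.-Q. Bui and M. H. Taibleson, \emph{The characterization of the Triebel-Lizorkin spaces for $p=\infty$}, J. Fourier Anal. Appl. \textbf{6} (2000), 537--550.

\bibitem{Calzi} M. Calzi, \emph{Besov and Triebel-Lizorkin spaces on filtered Lie groups with polynomial growth, I: Inclusions, discretization, duality}, arXiv:2609.17085.

\bibitem{FeSt} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{FG} H. G. Feichtinger and K. Gr\"ochenig, \emph{Banach spaces related to integrable group representations and their atomic decompositions, I}, J. Funct. Anal. \textbf{86} (1989), 307--340.

\bibitem{FS} G. B. Folland and E. M. Stein, \emph{Hardy spaces on homogeneous groups}, Mathematical Notes 28, Princeton University Press, 1982.

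\bibitem{FJ} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990), 34--170.

\bibitem{HRRV} G. Hu, D. Rottensteiner, M. Ruzhansky and J. T. van Velthoven, \emph{Besov and Triebel-Lizorkin spaces on homogeneous groups}, arXiv:2501.08997.

\bibitem{KVV} S. Koppensteiner, J. T. van Velthoven and F. Voigtlaender, \emph{Anisotropic Triebel-Lizorkin spaces and wavelet coefficient decay over one-parameter dilation groups, I and II}, arXiv:2104.14361 and arXiv:2204.10110.

\bibitem{Peetre} J. Peetre, \emph{On spaces of Triebel-Lizorkin type}, Ark. Mat. \textbf{13} (1975), 123--130.

\bibitem{Rychkov} V. S. Rychkov, \emph{On a theorem of Bui, Paluszy\'nski, and Taibleson}, Proc. Steklov Inst. Math. \textbf{227} (1999), 280--292.

\bibitem{Stein} E. M. Stein, \emph{Topics in harmonic analysis related to the Littlewood-Paley theory}, Annals of Mathematics Studies 63, Princeton University Press, 1970.

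\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy spaces}, Lecture Notes in Mathematics 1381, Springer, 1989.

\bibitem{Ullrich} T. Ullrich, \emph{Continuous characterizations of Besov-Lizorkin-Triebel spaces and new interpretations as coorbits}, J. Funct. Spaces Appl. (2012); arXiv:1007.3418.

\end{thebibliography}

\end{document}
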